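\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rot}{rot}

\title{Zero surgery bounds the Morse--Novikov number and the tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that knots in $S^3$ with a common $0$--surgery and non-trivial Alexander polynomial have uniformly bounded Morse--Novikov number and tunnel number.
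\end{abstract}

\maketitle

\section{Introduction}

The \emph{Morse--Novikov number} $\MN(K)$ of a knot $K\subset S^3$ is the least number of critical points of a circle-valued Morse function on the exterior of $K$ that restricts to the standard fibration of the boundary. It vanishes exactly when $K$ is fibered. After proving that it is additive, Baker asked whether it can be expressed through other established invariants, and he compared it with the top group of knot Floer homology \cite[Question 2]{Bak}. Algebraic invariants bound $\MN$ from below. Upper bounds have come from constructions in the exterior itself, such as Pajitnov's inequality $\MN(K)\le 2t(K)$, where $t(K)$ is the tunnel number \cite{Paj}.

Gabai proved that the $0$--surgery $S^3_0(K)$ determines the genus of $K$ and decides whether $\MN(K)=0$ \cite[Corollaries 8.3 and 8.19]{Ga3}. We show that it bounds the number of critical points when $K$ is not fibered, and even bounds the Heegaard genus of the exterior.

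\begin{theorem}\label{thm:main}
For each closed $3$--manifold $Y$ there is a constant $C(Y)$ such that every knot $K\subset S^3$ with $S^3_0(K)\cong Y$ and $\Delta_K\neq 1$ satisfies
\[ \MN(K)\le 2t(K)\le C(Y). \]
\end{theorem}

This does not reduce to a finiteness statement, since Osoinach found infinitely many knots with the same $0$--surgery \cite{Oso}. For recent work on such knots see \cite{MP,KS}. The closest earlier results that we know are those of Baker, Gordon and Luecke. Under suitable hypotheses they bound the bridge number of the dual knot of a non-integral surgery in terms of the genus of a Heegaard splitting \cite{BGL1}. They also show that knots with a common integral surgery can have unbounded bridge number, as can their duals \cite{BGL2}. We know of no earlier bound for the tunnel number of a non-fibered knot in terms of its $0$--surgery.

Theorem~\ref{thm:main} rests on a general result about sutured Floer homology. Write $\tau(M)$ for the least number of disjoint properly embedded arcs in $M$ whose exterior is a union of handlebodies.

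\begin{theorem}\label{thm:tangle}
Let $W$ be a connected taut balanced sutured manifold with $H_2(W)=0$, and let $m\ge0$. There is a constant $C(W,m)$ with the following property. Let $M$ be obtained from $W$ by drilling out at most $m$ disjoint arcs running from $R_-(W)$ to $R_+(W)$, with their meridians as new sutures. If $\rk\SFH(M)=\rk\SFH(W)$, then $\tau(M)\le C(W,m)$.
\end{theorem}

The induction on Floer rank is modelled on Juh\'asz's bound for the depth of a sutured manifold \cite{Ju3}. Producing horizontal surfaces by summing decomposing surfaces of opposite classes is an idea from the proofs that Floer homology detects fibered knots \cite{Ni,Ju2}; see also \cite{Ghi}. Here we use it to bound the genus of a decomposing surface. Closed knots of minimal Floer rank in sutured manifolds are studied in \cite{LXZ,Bin}.

Our constants are not explicit. We also have not been able to remove the hypothesis $\Delta_K\ne1$, which depends only on $Y$ and is used only in Lemma~\ref{lem:alex}.

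\subsection{Proof sketches}
The full proofs are in \S\ref{sec:tangle} and \S\ref{sec:zero}.

\begin{proof}[Sketch for Theorem~\ref{thm:tangle}]
Equality of ranks forces $M$ and $W$ to have equal ranks in every $\mathrm{Spin}^c$ structure of $W$. So the width of the Floer polytope of $M$ in a direction coming from $W$ can be read off from $W$. After cutting along product annuli and horizontal surfaces, this width is positive, and it bounds the genus of a decomposing surface $S$ that lowers the rank. Capping off $S$ gives a surface of bounded genus in $W$, and cutting $W$ along such surfaces yields only finitely many sutured manifolds. Equality of ranks survives the decomposition, so we may induct.
\end{proof}

\begin{proof}[Sketch for Theorem~\ref{thm:main}]
The complement of a minimal genus Seifert surface is obtained by cutting $Y$ along a closed surface and drilling out one arc. Because the other filling is $S^3$, this arc has the least possible Floer rank in every $\mathrm{Spin}^c$ structure. Comparison with a fixed arc then bounds the widths. One decomposition along a surface of bounded genus that joins the two boundary components brings us to the setting of Theorem~\ref{thm:tangle}. The Alexander polynomial guarantees that such a surface exists.
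\end{proof}

\subsection{Questions}

\begin{question}
Does Theorem~\ref{thm:main} hold when $\Delta_K=1$? Does it hold for non-zero integral surgeries?
\end{question}

Our bound depends on the widths of all the polytopes met during the induction. It does not settle the comparison suggested in \cite{Bak}.

\begin{question}
Is $\MN(K)$ bounded by a function of $\rk\HFK(K,g(K))$? Is it bounded by a function of the Morse--Novikov number of $S^3_0(K)$?
\end{question}

\section{Sutured manifolds and their Floer homology}\label{sec:prelim}

We use the terminology of \cite{Ga1,Ju2,Ju3}. All sutures are annuli, $R(M)=R_+(M)\cup R_-(M)$, and $M_S$ is the result of decomposing $M$ along $S$. Floer homology has coefficients in $\F=\mathbb Z/2$ unless stated otherwise, and $r(M)=\dim\SFH(M)$. We identify $H_2(M,\bdry M)$ with $H^1(M)$.

\subsection{Cuts}

Let $\T$ be the class of taut balanced sutured manifolds with $H_2(M;\mathbb Z)=0$. Each component of such a manifold has connected boundary. Cutting along a surface with no closed components preserves irreducibility and the vanishing of $H_2$. Indeed, a closed surface bounds a region that misses $\bdry M$, and such a region misses the cutting surface.

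\begin{definition}[Cuts]
Suppose $R(M)$ is incompressible and has no disk or sphere components. A \emph{cut} is a compact, oriented, properly embedded surface $S$ without sphere components, each of whose boundary curves is either an essential curve in $R(M)$ or the core of a suture, oriented like that suture. These curves are non-trivial in $\pi_1(M)$, so every component of $S$ has $\chi\le0$.

A cut is \emph{groomed} if it has no closed components and meets each component of $R(M)$ in a possibly empty family of parallel, coherently oriented, non-separating curves.
\end{definition}

Groomed cuts and horizontal surfaces are \emph{nice} in the sense of \cite{Ju3}. That is, they have no closed components, and their closed boundary curves in each component of $R(M)$ are parallel, coherently oriented and boundary-coherent. A horizontal surface divides $M$ into a lower and an upper part, and $M$ is \emph{horizontally prime} if one of these parts is always a product.

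\begin{lemma}\label{lem:tau}
\begin{enumerate}[(1)]
\item If $S\subset M$ has no closed components and each component of $M_S$ has connected boundary, then $\tau(M)\le\tau(M_S)+b_1(S)$.
\item If $M$ and $\bdry M$ are connected, attaching a $1$--handle does not change $\tau(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Slide the endpoints of a system of arcs for $M_S$ into $\bdry M$. Add $b_1(S)$ arcs that cut $S$ into disks. The exterior of all these arcs consists of handlebodies glued along disks.

(2) Here $\tau(M)$ is the Heegaard genus of $M$ minus the genus of $\bdry M$. A $1$--handle raises both by one, by \cite[Lemma 1.1]{CG}.
\end{proof}

The next lemma is a routine use of normal surfaces and parallelity bundles; compare \cite{Lac}.

\begin{lemma}\label{lem:finite}
Let $W$ be a compact irreducible sutured manifold, where $W$ or components of $R(W)$ may be closed. Assume $R(W)$ is incompressible, without disks or spheres. Given $k$, only finitely many sutured manifolds arise as $W_S$ for a cut $S$ such that $S$ has at most $k$ components, $-\chi(S)\le k$, and $R(W_S)$ is incompressible.
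\end{lemma}

\begin{proof}
Slide the curves of $\bdry S$ that lie in sutures into $R_+(W)$. This does not change $W_S$. Call the copies of $\bdry S$ in $\bdry W_S$ \emph{seams}. Each seam is either a suture or a curve in $R(W_S)$, and no seam is null-homotopic in $W$. Since $R(W_S)$ is incompressible, it follows that $S$ is incompressible.

Suppose $S$ has a boundary compressing disk $D$ with $\bdry D=a\cup b$, where $a\subset S$ and $b\subset R(W)$. If $a$ lies in an annulus component, this annulus is parallel into $R(W)$. An innermost such annulus cuts off a solid torus component of $W_S$. This component is a product, because $R(W_S)$ is incompressible. Deleting the annulus from $S$ merely deletes that component.

Otherwise, consider the seams at the two ends of $b$. Both are sutures or neither is. If neither is, then $\bdry D$ bounds a disk in $R(W_S)$. This disk meets the seams in a single arc, so $a$ is inessential, a contradiction. Thus $D$ is a product disk in $W_S$. Boundary compressing $S$ along $D$ gives a cut $S'$ with $\chi(S')=\chi(S)+1$, and $W_{S'}$ is the decomposition of $W_S$ along $D$.

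After a bounded number of these moves, $S$ has no boundary compression into $R(W)$. The original $W_S$ is recovered by adding boundedly many product solid tori and product $1$--handles, which can be done in only finitely many ways.

Fix a triangulation of $W$ in which $R(W)$ is a subcomplex, and make $S$ normal. All but at most six of the pieces into which $S$ cuts a tetrahedron lie between parallel normal disks. These parallel pieces form an $I$--bundle, attached to the remaining cells along a bounded number of squares. Its horizontal boundary is a subsurface of two copies of $S$, bounded by edges of these squares and parts of $\bdry S$. So it has bounded genus and boundedly many components, boundary curves and corners. Hence there are finitely many possibilities for the cut-open manifold together with its seams and old sutures, and therefore for $W_S$.
\end{proof}

\subsection{Sutured Floer homology}

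Let $M$ be balanced with $H_2(M)=0$. Fix a trivialization $\theta$ of the plane field on $\bdry M$ that is tangent to $R(M)$ and horizontal along the sutures. The \emph{support} of $M$ is the set of $\mathrm{Spin}^c$ structures $\s$ with $\SFH(M,\s)\ne0$. If it is non-empty, then for $z\in H^1(M)$ put
\[ \mu(z)=\min_{\s\in\text{support}}\langle c_1(\s,\theta),z\rangle, \qquad w_M(z)=-\mu(z)-\mu(-z). \]
The \emph{width} $w_M$ is a seminorm and does not depend on $\theta$.

Juh\'asz associates to a decomposing surface $S$ an integer $c(S)=c(S,\theta)$ that is additive over components \cite[\S3]{Ju2}. For a cut,
\[ c(S)=\chi(S)-\rot(\bdry S), \]
where $\rot$ is the rotation number with respect to $\theta$. It changes sign when a curve is reversed. By the Poincar\'e--Hopf theorem, $\rot(\bdry V)=\chi(V)$ for any compact surface $V$ immersed in $R(M)$ preserving orientation. Set
\[ d_S(\s)=\langle c_1(\s,\theta),[S]\rangle-c(S). \]
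If a unit vector field $v$ represents $\s$, then $d_S(\s)$ is twice the signed count of points of $S$ at which $v$ is the negative unit normal; compare \cite[Lemma 3.10]{Ju2}.

\begin{theorem}[Juh\'asz \cite{Ju1,Ju2,Ju3}]\label{thm:J}
Let $M$ be balanced with $H_2(M)=0$.
\begin{enumerate}[\upshape(J1)]
\item The rank $r$ is multiplicative under disjoint union. If $M$ is irreducible, then $r(M)\ge1$ exactly when $M$ is taut, and $r(M)=1$ exactly when $M$ is a product. The complement of a minimal genus Seifert surface for $K$ has $r=\rk\HFK(K,g(K))$.
\item If $S$ is a nice decomposing surface, then $d_S\ge0$ on the support, and
\[ r(M_S)=\sum_{d_S(\s)=0}\dim\SFH(M,\s). \]
\item Attaching a product $1$--handle preserves $\SFH$, with differences of $\mathrm{Spin}^c$ structures carried along by inclusion. Decomposing along a product annulus with a boundary curve that is non-zero in $H_1(R(M))$ preserves $r$.
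\item If $M\in\T$ and $z\neq0$ vanishes on every suture, then $z$ is represented by a groomed cut $S$ with $M_S$ taut.
\item If $M\in\T$, there is a union $\A$ of disjoint incompressible product annuli, none parallel to another or to a suture, such that $M_\A$ is reduced. If $M\in\T$ is reduced and horizontally prime, then $w_M(z)>0$ for all $z\ne0$.
\end{enumerate}
\end{theorem}

For (J2) see \cite[Theorem 1.3]{Ju2} and the adjunction inequality in \cite[\S4]{Ju3}. For (J3) see \cite[Lemma 9.13]{Ju1} and \cite[Lemma 8.9]{Ju2}. Statement (J4) is the existence theorem for groomed surfaces in \cite[\S4]{Ju3}; such a surface crosses no suture on which its class vanishes. For (J5) see \cite[\S2 and Theorem 3]{Ju3}.

A cut is \emph{sharp} if $c(S)=\mu([S])$. By (J1) and (J2), a nice cut in $M\in\T$ is sharp exactly when $M_S\in\T$. A horizontal surface has $[S]=0$ and $c(S)=0$. So it is sharp, and $r(M_S)=r(M)$.

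\begin{lemma}\label{lem:annulus}
If $A$ is an incompressible product annulus in $M\in\T$, then $M_A\in\T$ and $r(M_A)=r(M)$.
\end{lemma}

\begin{proof}
Tautness is \cite[Lemma 3.12]{Ga1}. By (J3) we may assume that the curves of $\bdry A$ bound subsurfaces $V_\pm\subset R_\pm(M)$. The closed surface $V_+\cup A\cup V_-$ bounds a region $B$, so $M_A=B\sqcup M'$. Since $B$ is taut, $\chi(V_+)=\chi(V_-)$.

Push $V_-\cup A$ off $R_-(M)$ to obtain a nice cut $S$ with $\bdry S=\bdry V_+$. Then $[S]=0$ and $c(S)=0$, so (J2) gives
\[ r(M)=r(B)\,r\bigl(M'\cup(V_-\times I)\bigr). \]
Decomposing $V_-\times I$ along non-separating vertical annuli and then along product disks reduces the second manifold to $M'$. Now apply (J3).
\end{proof}

\subsection{Marked sutures}

\begin{definition}[Floer simple]
Suppose some sutures of $M$ are \emph{marked}. Form $\wh M$ by gluing $D^2\times I$ to each marked suture and adding $D^2\times\bdry I$ to $R(M)$. For a cut $S$, let $\wh S\subset\wh M$ be obtained by capping its boundary curves in marked sutures with horizontal disks. The marked sutures of $M_S$ are those contained in marked sutures of $M$, so the filling of $M_S$ is $(\wh M)_{\wh S}$.

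We call $M$ \emph{Floer simple} if $M,\wh M\in\T$ and $r(M)=r(\wh M)$.
\end{definition}

The manifold $M$ of Theorem~\ref{thm:tangle}, with the meridians marked, is Floer simple with $\wh M=W$.

Extending a vector field vertically over each $D^2\times I$ defines a map $\pi$ from $\mathrm{Spin}^c$ structures on $M$ to those on $\wh M$. It is affine over $H_1(M)\to H_1(\wh M)$. The extension is never a negative normal of a horizontal disk, so
\begin{equation}\label{eq:d}
d_{\wh S}(\pi\s)=d_S(\s).
\end{equation}

\begin{lemma}\label{lem:fill}
If $M$ and $\wh M$ are balanced and $H_2(\wh M)=0$, then for each $\mathfrak t$,
\[ \dim\SFH(\wh M,\mathfrak t)\le\sum_{\pi\s=\mathfrak t}\dim\SFH(M,\s). \]
If $M$ is Floer simple, equality holds for every $\mathfrak t$, and every component of $M$ is Floer simple.
\end{lemma}

\begin{proof}
Capping the marked boundary circles of a Heegaard diagram for $M$ gives one for $\wh M$. As $H_2(\wh M)=0$, both diagrams are admissible, and at most one domain joins any two generators. The total multiplicity at the caps therefore filters the complex of $\wh M$. The associated graded complex is that of $M$. This proves the inequality, and the rest follows by comparing total ranks.
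\end{proof}

\begin{lemma}\label{lem:inherit}
Let $M$ be connected and Floer simple with $r(M)\ge2$, and put $W=\wh M$.
\begin{enumerate}[(1)]
\item For $z\in H^1(W)$ we have $w_M(z)=w_W(z)$.
\item If $S$ is a horizontal surface, or a connected sharp groomed cut that meets $R(M)$, then $M_S$ is Floer simple.
\item If $\A$ is a union of disjoint product annuli in $M$ that are incompressible in $W$, then $M_\A$ is Floer simple.
\item Suppose a product annulus $A$ is incompressible in $M$, is not parallel to a suture, and is compressible in $W$. Then $M_A$ consists of a product and a manifold $M'$. With its new suture marked, $M'$ is Floer simple, has fewer marks than $M$, and has $\wh{M'}\cong W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:fill}, $\pi$ maps the support of $M$ onto that of $W$.

(2) A closed component of $\wh S$ would meet the cocores of the added $2$--handles coherently and non-trivially, contradicting $H_2(W)=0$. So $\wh S$ is nice. By (J2), \eqref{eq:d} and Lemma~\ref{lem:fill}, we have $r(W_{\wh S})=r(M_S)\ge1$. Both manifolds then lie in $\T$.

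(3) Apply Lemma~\ref{lem:annulus} repeatedly to both $M$ and $W$.

(4) Since $W$ is irreducible and $R(W)$ is incompressible, $A$ cuts off a ball $D^2\times I$ from $W$ with $D^2\times\bdry I\subset R(W)$. Write $M_A=M''\sqcup M'$, with $M''$ inside this ball. Then $\wh{M'}\cong W$, and
\[ r(M'')\,r(M')=r(M)=r(W)\le r(M') \]
by Lemmas~\ref{lem:annulus} and \ref{lem:fill}. So $M''$ is a product over a planar surface and $M'$ is Floer simple. The hypotheses on $A$ force $M''$ to contain at least two marked sutures.
\end{proof}

\section{Sharp cuts of bounded genus}\label{sec:short}

Throughout this section $M\in\T$ is connected, and $R_\pm=R_\pm(M)$ are connected and are not disks. Put $x=-\chi(R_+)$.

\begin{lemma}\label{lem:edge}
Let $S$ be a cut. Let $C_\pm\subset R_\pm$ be oriented families of disjoint essential curves, homologous to $S\cap R_\pm$ in $H_1(R_\pm,\bdry R_\pm)$. Then there is a cut $S'$ with $S'\cap R_\pm=C_\pm$, $[S']=[S]$ and $c(S')=c(S)$. It is obtained by attaching to $S$ surfaces that depend only on the triples $(R_\pm,S\cap R_\pm,C_\pm)$.
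\end{lemma}

\begin{proof}
We treat $R_+$; the other side is symmetric. Choose maps $f_0,f_1\colon R_+\to\mathbb R/\mathbb Z$, locally constant near $\bdry R_+$, for which $0$ is a regular value with oriented preimages $S\cap R_+$ and $C_+$. The maps are homotopic, so $f_1-f_0$ lifts to a positive real function $h$. Attach a collar $R_+\times[0,1]$ to $M$, and let
\[ \Theta=\{(p,u): f_0(p)+uh(p)=0\}. \]
Since $h>0$, the surface $\Theta$ projects to $R_+$ by an orientation-preserving immersion. Hence $\chi(\Theta)=\rot(\bdry\Theta)$. Its boundary consists of $C_+$, the reverse of $S\cap R_+$, and coherently oriented cores of sutures. In particular it has no disk or sphere components. Take $S'=S\cup\Theta$.
\end{proof}

\begin{lemma}\label{lem:adj}
Every cut satisfies $c(S)\le\mu([S])$. Every union of components of a sharp cut is sharp. A sharp cut with no closed components is incompressible.
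\end{lemma}

\begin{proof}
The class of $S\cap R_\pm$ in $H_1(R_\pm,\bdry R_\pm)$ is zero or a multiple of a non-separating curve. So Lemma~\ref{lem:edge} lets us make $S$ groomed, after discarding closed components. These are null-homologous and have $\chi\le0$, so discarding them does not decrease $c$. Now (J2) gives the inequality.

The second claim follows because $c$ is additive and $\mu$ is superadditive. For the third, a compression would give a cut in the same class with $c$ larger by two.
\end{proof}

\begin{proposition}\label{prop:short}
There is a function $B(x,w)$ with the following property. Suppose that $M$ is horizontally prime, and that the only relations among its sutures in $H_1(M)$ are the multiples of their sum. Let $z\ne0$ be a class that vanishes on the sutures and has $w_M(z)\le w$. Then $z$ is a sum of classes, each represented by a connected sharp groomed cut $S$ with $-\chi(S)\le B(x,w)$.
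\end{proposition}

\begin{proof}
We may assume $w=w_M(z)$. We first find a sharp cut of class $z$ with $-\chi\le w(x+1)$.

By (J4) there are sharp cuts $S^+$ and $S^-$ of classes $z$ and $-z$. By Lemma~\ref{lem:edge} we may assume they meet $R(M)$ in the same curves, with opposite orientations. Discard closed components. Both surfaces are then incompressible, so we may arrange that their interiors meet transversely in essential circles and that their boundary curves in the sutures are disjoint.

The curves of $\bdry S^+\cup\bdry S^-$ lying in sutures have sum zero in $H_1(M)$. By hypothesis, each suture contains the same number $n$ of them. Their total rotation number is $-nx$, and the rotation numbers of the curves in $R(M)$ cancel. Since $c(S^+)+c(S^-)=-w$, we obtain
\begin{equation}\label{eq:excess}
-\chi(S^+)-\chi(S^-)=nx+w.
\end{equation}

Resolve the interior double curves of $S^+\cup S^-$ compatibly with orientations, and push the result off $R(M)$ along the common boundary curves. This gives an embedded surface $F$ with $\chi(F)=\chi(S^+)+\chi(S^-)$. It has no disk or sphere components, because all the curves involved are essential.

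Each interior double curve leaves a \emph{trace annulus} joining the two resolved sheets. Each common boundary curve leaves a trace annulus joining $F$ to $R(M)$. These annuli are disjoint, and their interiors miss $F$. Up to isotopy, $S^\pm$ is the union of all the trace annuli with the part of $F$ that came from $S^\pm$. The two surfaces orient each trace annulus oppositely.

Consider a component of $F$ with boundary. By hypothesis it has the same number of boundary curves in each suture. As $H_2(M)=0$, it is therefore null-homologous in $H_2(M,\bdry M)$ and separates $M$. Its boundary curves are coherently oriented, so there is exactly one in each suture.

Thus $F$ consists of closed components together with surfaces $F_1,\dots,F_n$, each separating $R_-$ from $R_+$. Number them from the bottom, and set $F_0=R_-$ and $F_{n+1}=R_+$. Tautness gives $-\chi(F_j)\ge x$. By \eqref{eq:excess},
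\begin{equation}\label{eq:sum}
\sum_{j=1}^n\bigl(-\chi(F_j)-x\bigr)-\chi(\text{closed components of }F)=w,
\end{equation}
and every term is non-negative. So all but at most $w$ of the $F_j$ have $-\chi(F_j)=x$. These are norm minimizing with essential boundary, hence incompressible, and so they are horizontal.

The horizontal $F_j$ divide $M$ into layers. Since $M$ is horizontally prime and $r$ is multiplicative over layers, at most one layer is not a product. So there is a layer $P$, bounded by consecutive horizontal surfaces $F_a$ and $F_b$, whose complement consists of products. Then $P\cong M$ by a homeomorphism that carries $z|_P$ to $z$, and $n'=b-a-1\le w$.

Push the parts of $S^\pm$ lying in $F_a\cup F_b$ out of $P$, and let $S_P^\pm=S^\pm\cap P$. This surface consists of the trace annuli in $P$ together with the appropriate parts of the components of $F$ that lie between $F_a$ and $F_b$. The surfaces $S_P^\pm$ are cuts in $P$ of classes $\pm z|_P$. They meet $R(P)$ in the same curves with opposite orientations, and together they have $n'$ curves in each suture. By \eqref{eq:sum},
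\[ -\chi(S_P^+)-\chi(S_P^-)\le n'x+w. \]
Hence $c(S_P^+)+c(S_P^-)\ge-w$. By Lemma~\ref{lem:adj} both cuts are sharp. Moreover $-\chi(S_P^+)\le w(x+1)$, as required.

Identify $P$ with $M$. Each component of $S_P^+$ is sharp and has at most $w(x+1)+2$ boundary curves. Up to homeomorphism there are finitely many oriented systems of that many essential curves on connected surfaces of Euler characteristic $-x$. For each system, fix a homologous family of parallel, coherently oriented, non-separating curves, and fix the surface supplied by Lemma~\ref{lem:edge}.

Apply that lemma to each component of $S_P^+$ separately, discard closed components, and pass to components once more. The resulting cuts are connected, groomed and sharp. Their classes sum to $z$, and their Euler characteristics are bounded in terms of $x$ and $w$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tangle}}\label{sec:tangle}

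\begin{proof}[Proof of Theorem~\ref{thm:tangle}]
We bound $\tau(M)$ for all Floer simple $M$ with $\wh M\cong W$ and at most $m$ marks, by induction on $r=r(W)$. If $r=1$, then $M$ is a product and $\tau(M)=0$. Assume $r\ge2$.

Call a quantity \emph{bounded} if it has an upper bound depending only on $W$ and $m$. Call a Floer simple manifold $N$ \emph{controlled} if it has a bounded number of marks and $\wh N$ lies in a finite set depending only on $W$ and $m$. By induction, $\tau(N)$ is bounded for every connected controlled $N$ with $r(N)<r$.

\medskip
\emph{Step 1: horizontal surfaces.} Let $N$ be connected and controlled, with $r(N)=r$. Suppose $N$ is not horizontally prime, and let $F$ be a horizontal surface with a non-product on each side. Then every component of $N_F$ has rank less than $r$. The Euler characteristic and number of components of $F$ are bounded, so $N_F$ is controlled by Lemmas~\ref{lem:inherit}(2) and \ref{lem:finite}. Hence $\tau(N)$ is bounded by Lemma~\ref{lem:tau}.

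\medskip
\emph{Step 2: product annuli.} Apply Lemma~\ref{lem:inherit}(4) as long as possible, replacing $M$ by $M'$ each time. This happens at most $m$ times, and $\tau(M)\le\tau(M')+1$ at each step. So we may assume that every incompressible product annulus in $M$ that is not parallel to a suture is incompressible in $W$.

Take $\A$ as in (J5). By Lemma~\ref{lem:inherit}(3), $M_\A$ is Floer simple. By Haken finiteness, the annuli of $\A$ fall into a bounded number of parallelism classes in $W$. Consecutive annuli in one class cobound a product component of $W_\A$. The corresponding component of $M_\A$ has rank one, so it too is a product. It must contain a marked suture, since the two annuli are not parallel in $M$.

Thus $\A$ has a bounded number of components, and the components of $M_\A$ are controlled by Lemma~\ref{lem:finite}. By Lemma~\ref{lem:tau} it suffices to bound $\tau(G)$ for each component $G$. By induction and Step 1, we may assume that $r(G)=r$ and that $G$ is horizontally prime as well as reduced.

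\medskip
\emph{Step 3: a class of positive, bounded width.} The manifold $\wh G$ is irreducible and is not a ball, so $H^1(\wh G)\ne0$. For each of the finitely many possibilities for $\wh G$, fix a non-zero class $z$. It remains non-zero on $G$. By (J5) and Lemma~\ref{lem:inherit}(1), the width $w_G(z)=w_{\wh G}(z)$ is positive and bounded.

Join the unmarked sutures of $G$ by product $1$--handles until only one unmarked suture remains. Call the result $N$. By (J3), $N$ is controlled and has rank $r$. Any extension of $z$ over $\wh N$ has the same width as $z$; fix one and call it $z$. By Lemma~\ref{lem:tau}(2), $\tau(N)=\tau(G)$.

Since $\bdry\wh N$ is connected and carries a single suture, $R_\pm(N)$ are connected. The class $z$ vanishes on the marked sutures, and hence on the remaining one. A relation among the marked sutures alone would give a non-zero class in $H_2(\wh N)=0$. So the only relations among the sutures of $N$ are multiples of their sum.

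\medskip
\emph{Step 4: lowering the rank.} By Step 1 we may assume that $N$ is horizontally prime. Apply Proposition~\ref{prop:short} to $z$. As width is a seminorm, one of the resulting cuts $S$ has $w_N([S])>0$. By (J2), $r(N_S)<r$.

The cut $S$ meets $R(N)$, since otherwise its class would be zero. Its Euler characteristic, and hence its number of boundary curves, is bounded. So $N_S$ is controlled by Lemmas~\ref{lem:inherit}(2) and \ref{lem:finite}. By induction and Lemma~\ref{lem:tau}, the number $\tau(N)\le\tau(N_S)+b_1(S)$ is bounded.
\end{proof}

\section{Zero surgery and the proof of Theorem~\ref{thm:main}}\label{sec:zero}

Let $K$ be a non-fibered knot of genus $g$ with exterior $X$, and put $Y=S^3_0(K)$. By Gabai \cite[Corollary 8.3]{Ga3}, $Y$ is irreducible, $g$ is determined by $Y$, and minimal genus Seifert surfaces cap off to incompressible surfaces in $Y$.

Choose a maximal family of disjoint, pairwise non-parallel, minimal genus Seifert surfaces. It divides $X$ into \emph{layers} $P_1,\dots,P_k$. Each layer belongs to $\T$, is horizontally prime, is not a product, and has a single suture. Mark that suture. Then $\wh P_i$ is a submanifold of $Y$ whose boundary consists of two closed surfaces of genus $g$, and $H_2(\wh P_i)=\mathbb Z$. In particular $\wh P_i$ is not balanced, so Theorem~\ref{thm:tangle} does not yet apply.

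Let $\Lambda$ be the universal Novikov field over $\F$, with variable $q$. Suppose that $Z$ is a closed $3$--manifold, $R\subset Z$ is a connected surface of genus $g\ge1$, and $\eta$ is a knot meeting $R$ once. Write $h(Z)$ for the dimension of $HF^+(Z;\Lambda)$, twisted by $\eta$ and summed over the $\mathrm{Spin}^c$ structures with $\langle c_1,[R]\rangle=\chi(R)$. We need three known facts.

\begin{enumerate}[(H1)]
\item For $Y=S^3_0(K)$, with $\eta$ the dual knot, $h(Y)=\rk\HFK(K,g)$. See \cite[Corollary 4.5]{OS} for $g\ge2$, and \cite[\S5]{AN} for the computation with twisted coefficients, which covers $g=1$.

\item Suppose $Z$ contains two disjoint homologous surfaces of genus $g$, each meeting $\eta$ once. Cut along both and close up the two pieces, matching the ends of $\eta$, to obtain $Z_1$ and $Z_2$. Then $h(Z)=h(Z_1)h(Z_2)$. This is the excision theorem of Kronheimer and Mrowka \cite[\S3]{KM}, combined with the isomorphism of \cite{KLT}.

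\item Cut $Z$ along $R$ and remove a neighborhood of $\eta$ to obtain a sutured manifold $P$, and assume $H_2(P)=0$. Cap off a Heegaard diagram for $P$ by a disk containing a point $p$. Count all index one holomorphic disks $\phi$ in this closed diagram, with weight $q^{n_p(\phi)}$. The result is a chain complex over $\Lambda$ whose homology has dimension $h(Z)$. This is Lekili's theorem \cite[Theorem 1 and \S3]{Lek}.
\end{enumerate}

Write $b(P)$ for the dimension in (H3). That complex is defined over $\F[[q]]$ and reduces modulo $q$ to the sutured complex of $P$. Hence $b(P)\le r(P)$. By (H1), (H2) and (J1),
\begin{equation}\label{eq:layers}
\prod_i b(P_i)=h(Y)=\rk\HFK(K,g)=\prod_i r(P_i).
\end{equation}
Therefore $b(P_i)=r(P_i)$ for every $i$.

\begin{lemma}\label{lem:first}
Let $P$ be a layer.
\begin{enumerate}[(1)]
\item Let $T\subset P$ be an arc from $R_-(P)$ to $R_+(P)$. Let $W_T$ be the exterior of $T$ in $\wh P$, with a meridional suture. Then $w_P(z)\le w_{W_T}(z)$ for all $z\in H^1(\wh P)$.
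\item If $S$ is a connected sharp groomed cut in $P$ that meets both $R_-(P)$ and $R_+(P)$, then $P_S$ is Floer simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $W_T$ is balanced, and $H_2(W_T)=0$ because $T$ meets a generator of $H_2(\wh P)$ once. The inclusions identify both $H_1(P)$ and $H_1(W_T)$ with $H_1(\wh P)$.

Let $P^\circ$ be the exterior of $T$ in $P$. It has two sutures. Filling the meridian of $T$ gives $P$, and filling the original suture gives $W_T$. Cap off a Heegaard diagram for $P^\circ$ by disks containing points $p$ and $p'$, where $p$ corresponds to the original suture. A generator determines $\mathrm{Spin}^c$ structures $\s$ on $P$ and $\s'$ on $W_T$, both extending one on $P^\circ$. The correspondence $\s\mapsto\s'$ is affine.

Since $H_2(\wh P)=\mathbb Z$, two domains joining the same generators differ by a multiple of the whole Heegaard surface. So on the generators in each $\mathrm{Spin}^c$ structure there is a function $a$ such that
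\[ n_p(\phi)-n_{p'}(\phi)=a(\mathbf x)-a(\mathbf y) \]
for every domain $\phi$ from $\mathbf x$ to $\mathbf y$. Rescaling the generators shows that the weights $q^{n_p}$ and $q^{n_{p'}}$ define isomorphic complexes over $\Lambda$.

Let $b_\s$ be the dimension of their homology in the class $\s$. Reducing each complex modulo $q$ gives
\[ b_\s\le\dim\SFH(P,\s) \qquad\text{and}\qquad b_\s\le\dim\SFH(W_T,\s'). \]
The first inequality is an equality for every $\s$, because $b(P)=r(P)$. Hence
\begin{equation}\label{eq:min}
\dim\SFH(P,\s)\le\dim\SFH(W_T,\s').
\end{equation}
This proves (1).

For (2), choose $T$ inside $S$. The surface $S\cap P^\circ$ crosses the meridian of $T$ twice. Adding a vertical rectangle to it recovers $S$. Capping its curves in the original suture instead gives a nice decomposing surface $S'\subset W_T$. A vertical vector field is never a negative normal of the rectangle or of the caps, so $d_S(\s)=d_{S'}(\s')$. By (J2) and \eqref{eq:min},
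\[ r\bigl((W_T)_{S'}\bigr)\ge r(P_S)\ge1. \]

Now $(W_T)_{S'}\cong(\wh P)_{\wh S}$ as sutured manifolds. Indeed, the underlying manifolds differ by a groove along each of the two copies of $T$. Each groove is a finger of suture attached at one end to a suture of $(\wh P)_{\wh S}$, and it retracts by an isotopy.

So $(\wh P)_{\wh S}$ is balanced with $H_2=0$. It is irreducible because $Y$ is. It has non-zero rank, so it lies in $\T$. Lemma~\ref{lem:fill} gives the opposite inequality of ranks, and $P_S$ is Floer simple.
\end{proof}

\begin{lemma}\label{lem:alex}
Let $P$ be a layer, and let $L_\pm\subset H^1(P;\mathbb Q)$ be the kernel of restriction to $R_\pm(P)$. If $\Delta_K\ne1$, then $L_++L_-\ne H^1(P;\mathbb Q)$.
\end{lemma}

\begin{proof}
Regard $P$ as a submanifold of the infinite cyclic cover $\widetilde X$. The group $H^1(\widetilde X;\mathbb Q)$ has dimension $\deg\Delta_K>0$. It restricts injectively to any lifted Seifert surface, since such a surface carries all of $H_1(\widetilde X;\mathbb Q)$.

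Let $\xi\in H^1(\widetilde X;\mathbb Q)$, and suppose that $\xi|_P=z_++z_-$ with $z_\pm\in L_\pm$. By Mayer--Vietoris there is a class $\xi'$ that equals $\xi$ below $P$, equals $z_+$ on $P$, and vanishes above $P$. It vanishes on $R_+(P)$, so $\xi'=0$. Then $\xi$ vanishes on $R_-(P)$, so $\xi=0$. Thus any non-zero $\xi$ restricts to a class outside $L_++L_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite{Paj} it suffices to bound $t(K)=\tau(X)$. In this proof \emph{bounded} means bounded in terms of $Y$. If $K$ is fibered, Lemma~\ref{lem:tau} gives $t(K)\le2g$, and $g$ is determined by $Y$. So assume $K$ is not fibered, and take layers $P_1,\dots,P_k$ as above.

Each layer has rank at least two, so \eqref{eq:layers} gives $k\le\log_2h(Y)$. By Lemma~\ref{lem:tau},
\[ t(K)\le 2gk+\sum_i\tau(P_i). \]
It remains to bound $\tau(P)$ for a single layer $P$.

The manifold $\wh P$ is a component of the result of cutting $Y$ along one or two incompressible surfaces of genus $g$. By Lemma~\ref{lem:finite} there are finitely many possibilities for it. For each one, fix an arc $T$ joining its two boundary components. Using Lemma~\ref{lem:alex}, also fix an integral class $z\in H^1(\wh P)=H^1(P)$ outside $L_++L_-$.

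After a small isotopy, $T$ lies in $P$. The sutured manifold $W_T$ depends only on $\wh P$ and $T$. So $w_P(z)$ is bounded by Lemma~\ref{lem:first}(1).

The layer $P$ is horizontally prime and has a single, null-homologous suture, so Proposition~\ref{prop:short} applies to $z$. As $z\notin L_++L_-$, one of the resulting summands lies in neither $L_+$ nor $L_-$. It is represented by a connected sharp groomed cut $S$ of bounded Euler characteristic that meets both $R_-(P)$ and $R_+(P)$.

By Lemma~\ref{lem:first}(2), $P_S$ is Floer simple, and it has at most $|\bdry S|+1$ marks. By Lemma~\ref{lem:finite}, its filling $(\wh P)_{\wh S}$ lies in a finite set depending only on $Y$. Theorem~\ref{thm:tangle} therefore bounds $\tau(P_S)$. Finally, $\tau(P)\le\tau(P_S)+b_1(S)$ by Lemma~\ref{lem:tau}.
\end{proof}

\end{document}
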